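\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}

\begin{document}

\title[Mori dream Fulton--MacPherson compactifications]{Mori dream Fulton--MacPherson compactifications and rational connectedness}
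\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any smooth projective variety of positive dimension. We show that if the Fulton--MacPherson compactification $X[n]$ is a Mori dream space for some $n\geq 3$, then $X$ is rationally connected and $n\leq 5$. We also show that $X$ is rationally connected whenever all of its blowups at two points are Mori dream spaces.
\end{abstract}

\maketitle

\section{Introduction}

Mori dream spaces were introduced by Y.~Hu and S.~Keel \cite{HK} as a class of varieties on which Mori's program can be run for every divisor. Their question of whether $\overline{M}_{0,n}$ belongs to this class has now been answered in full. The answer is negative for $n\geq 134$ by A.-M.~Castravet and J.~Tevelev \cite{CT}, for $n\geq 13$ and $n\geq 10$ by \cite{GK} and \cite{HKL}, and for $n\geq 8$ by S.~Mullane \cite{Mullane}. L.~Braun \cite{Braun} settled the last case, so that $\overline{M}_{0,n}$ is a Mori dream space exactly when $n\leq 6$.

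W.~Fulton raised the same question for the compactification $X[n]$ of the space of $n$ distinct labeled points in a smooth projective variety $X$, which he constructed with R.~MacPherson \cite{FM}. Here both $n$ and $X$ can vary. C.~Fontanari \cite{Fontanari} showed that $\PP^1[n]$ is a Mori dream space for $n\leq 5$. P.~Gallardo, J.~L.~Gonz\'alez and E.~Routis \cite{GGR} showed that $X[n]$ is not one if $n\geq d+9$ and $X$ has a birational contraction to $\PP^d$. Together with J.~Gonz\'alez Anaya, they later obtained the bound $n\geq 9$, independent of $d$, for the related Chen--Gibney--Krashen spaces \cite{GGGR}. These arguments pass through blown-up toric varieties, and they do not apply to irrational $X$.

We treat all varieties $X$ at once. Throughout, the base field is $\CC$.

\begin{theorem}\label{thm.main}
Let $X$ be a smooth projective variety of positive dimension and let $n\geq 3$. If $X[n]$ is a Mori dream space, then $X$ is rationally connected and $n\leq 5$.
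\end{theorem}

The bound on $n$ is sharp by Fontanari's result. We deduce it from Braun's theorem by a local computation. The restriction on $X$ is the main point of this article, and its proof does not use $\overline{M}_{0,n}$. Many Mori dream spaces are not rationally connected. Examples include K3 surfaces of Picard number one, fake projective planes, and smooth Calabi--Yau or general type hypersurfaces of dimension at least three. For each of them, $X[3]$ already fails to be a Mori dream space. More generally, if $X[3]$ is a Mori dream space, then $X$ is rational when it is a surface, and Fano when it has Picard number one.

Behind Theorem~\ref{thm.main} is a way of producing rational curves from finite generation, with no hypothesis on the canonical class. The curves it produces are the ones that compute Seshadri constants.

\begin{theorem}\label{thm.rc}
Let $X$ be a smooth projective variety of positive dimension. Suppose that one of the following holds.
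\begin{enumerate}
\item[(i)] $X[3]$ is a Mori dream space.
\item[(ii)] $\Bl_{x,y}X$ is a Mori dream space for all distinct points $x,y\in X$.
\end{enumerate}
Then $X$ is rationally connected. Moreover, for every ample divisor $L$ and every $x\in X$, the Seshadri constant $\varepsilon(L,x)$ is computed by a curve, and every curve computing it is rational.
\end{theorem}

The converse fails, even for Fano varieties of large index.

\begin{theorem}\label{thm.cubic}
Let $X$ be a smooth cubic hypersurface of dimension at least two. Then the pseudoeffective cone of $X[n]$ is not polyhedral for $n\geq 3$. In particular, $X[n]$ is not a Mori dream space for $n\geq 3$.
\end{theorem}

Two parts of Fulton's question are not settled here. We do not know whether $X$ must be rationally connected when only $X[2]$ is assumed to be a Mori dream space. Nor do we classify the rationally connected varieties that occur for $n=3,4,5$.

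\subsection{Strategy}
Suppose that $N=L-\varepsilon(L,x)E_x$ is semiample on $\Bl_xX$. The associated morphism is finite on the exceptional divisor $E_x$, and every curve that it contracts meets $E_x$. Hence its fibers have dimension at most one, whatever the dimension of $X$. We place the second point $y$ on a contracted curve $\Gamma$. Because the fibers are curves, $\Gamma$ cuts out a wall of the nef cone of $\Bl_{x,y}X$ next to $N$. If the divisors on this wall are semiample, then the class of $y$ in the Picard group of the normalization of $\Gamma$ is independent of $y$ up to torsion. So $\Gamma$ is rational. This last step is Zariski's obstruction to finite generation \cite{Zariski}, used in reverse.

To pass from uniruledness to rational connectedness, we run the argument on a model of the base of the maximal rationally connected fibration. The pairs $(x,y)$ that we need are special, and sections on a special fiber of $X[3]\to X^2$ need not extend to nearby fibers. Under hypothesis (i) we therefore work with sections over a neighborhood of $(x,y)$.

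For the bound on $n$, we show that a quotient of the multi-Rees algebra of the diagonals of $(\mathbb{A}^d)^n$ controls the Cox ring of $\overline{M}_{0,n+1}$, and we compare $X$ with $\mathbb{A}^d$ in formal coordinates.

\subsection{Notation}
Varieties and curves are reduced and irreducible, and points are closed. A curve is rational if its normalization is $\PP^1$. We write $\NN=\ZZ_{\geq 0}$, and we use the same symbol for a divisor and for its pullback to a blowup. The exceptional divisor over a smooth point $x$ is $E_x$. In dimension one the blowup is an isomorphism and $E_x=x$. A $\QQ$-divisor is semiample if a positive multiple of it is base point free, and $\sim_\QQ$ denotes $\QQ$-linear equivalence. The pseudoeffective cone of $W$ is $\Eff(W)$.

\section{Background}

\subsection{Fulton--MacPherson spaces}\label{sec.FM}
Let $X$ be a smooth projective variety of dimension $d\geq 1$. For $I\subseteq\{1,\dots,n\}$ with $|I|\geq 2$, let $\Delta_I\subseteq X^n$ be the locus where the points indexed by $I$ coincide. The smooth projective variety $X[n]$ is obtained from $X^n$ by blowing up the strict transforms of the $\Delta_I$ in order of increasing dimension, see \cite{FM} and \cite[Section 4.2]{Li}. Let $\pi:X[n]\to X^n$ be the resulting morphism and $D_I$ the boundary divisor associated with $I$. We use the following three properties.

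\begin{enumerate}
\item Forgetting points gives surjective morphisms $X[n]\to X[n']$ for $1\leq n'\leq n$, where $X[1]=X$.
\item The valuation defined by $D_I$ is the order of vanishing along $\Delta_I$. Since $\Delta_I$ is smooth, it follows that for $m_I\in\NN$
\begin{equation}\label{eq.push}
\pi_*\cO_{X[n]}\Bigl(-\sum_I m_ID_I\Bigr)=\bigcap_I\mathcal{J}_I^{m_I},
\end{equation}
where $\mathcal{J}_I$ is the ideal sheaf of $\Delta_I$.
\item Let $g:X[3]\to X^2$ record the first two points. For any open set $S\subseteq X^2$ disjoint from the diagonal, $g^{-1}(S)$ is the blowup of $S\times X$ along its two disjoint tautological sections. The exceptional divisors are the restrictions of $D_{13}$ and $D_{23}$.
\end{enumerate}

\subsection{Preliminaries on Mori dream spaces}
A normal, projective, $\QQ$-factorial variety is a \emph{Mori dream space}, or MDS, if its class group and its Cox ring are finitely generated. The pseudoeffective cone of an MDS is polyhedral.

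\begin{theorem}[{\cite[Theorem 1.1]{Okawa}, \cite[Lemma 2.2]{CLTU}}]\label{thm.images}
Let $W\to W'$ be a surjective morphism of normal, projective, $\QQ$-factorial varieties. If $W$ is an MDS, then so is $W'$. If $\Eff(W)$ is polyhedral, then so is $\Eff(W')$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1]{Braun}}]\label{thm.braun}
$\overline{M}_{0,7}$ is not an MDS.
\end{theorem}

Given Cartier divisors $M_1,\dots,M_r$ on a variety $W$ and $m\in\RR^r$, we put $M(m)=\sum m_iM_i$ and
\[
R(W;M_1,\dots,M_r)=\bigoplus_{m\in\NN^r}H^0\bigl(W,M(m)\bigr).
\]
The next lemma is standard.

\begin{lemma}\label{lem.fg}
Let $W$ be a smooth MDS and let $M_1,\dots,M_r$ be divisors on $W$.
\begin{enumerate}
\item[(a)] The algebra $R(W;M_1,\dots,M_r)$ is finitely generated.
\item[(b)] Let $g:W\to B$ be a morphism to a projective variety. Then every point of $B$ has arbitrarily small affine neighborhoods $S$ such that $R(g^{-1}(S);M_1,\dots,M_r)$ is finitely generated.
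\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f_1,\dots,f_s$ be homogeneous generators of the Cox ring, with degrees $d_j\in\operatorname{Cl}(W)$. By Gordan's lemma, the monoid of pairs $(m,u)\in\NN^r\times\NN^s$ with $[M(m)]=\sum u_jd_j$ is finitely generated. Each such pair gives a section $\prod f_j^{u_j}$ of $M(m)$, well defined up to a scalar. The sections given by generators of the monoid generate the algebra.

(b) The sets $S=\{h\neq 0\}$, where $h$ is a section of an ample divisor $A$ on $B$, are affine and form a basis of the topology. For such $S$, the algebra in question is the part of $R(W;g^*A,M_1,\dots,M_r)[1/g^*h]$ of degree zero in the first grading. It is finitely generated by (a).
\end{proof}

\subsection{Preliminaries on rational curves and Seshadri constants}
A complex projective variety is uniruled if a rational curve passes through every point of a dense open subset \cite[IV.1.3]{Kollar}. We need the existence of the maximal rationally connected fibration \cite{Campana,KMM}, and the fact that its base is not uniruled \cite[Corollary 1.4]{GHS}. After shrinking the base, these results read as follows.

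\begin{theorem}\label{thm.mrc}
Let $X$ be a smooth projective variety that is not rationally connected. Then there are a dense open set $X^\circ\subseteq X$ and a smooth, proper, surjective morphism $\varphi:X^\circ\to U$ with connected fibers, where $U$ is a smooth quasi-projective variety of positive dimension that is not uniruled.
\end{theorem}

Let $L$ be an ample Cartier divisor on a projective variety $Y$ and let $x$ be a smooth point. The \emph{Seshadri constant} of $L$ at $x$ is the positive real number
\[
\varepsilon(L,x)=\max\{a\geq 0 : L-aE_x\text{ is nef on }\Bl_xY\},
\]
see \cite[Section 5.1]{Lazarsfeld}. A curve $C$ through $x$ \emph{computes} it if $L\cdot C=\varepsilon(L,x)\mult_xC$. This means that $L-\varepsilon(L,x)E_x$ has degree zero on the strict transform of $C$.

\section{Proof of Main Theorems}

Section~\ref{sec.criterion} contains a criterion for the existence of rational curves on a possibly singular polarized variety. We apply it in Section~\ref{sec.rc} to prove Theorem~\ref{thm.rc}. Theorems~\ref{thm.main} and~\ref{thm.cubic} are proved in Sections~\ref{sec.main} and~\ref{sec.cubic}.

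\subsection{Rational curves from blowups at two points}\label{sec.criterion}

We begin with a relative form of the known fact that finite generation makes nef divisors semiample; compare \cite{HK,KKL}. It holds on every fiber, and it does not require sections on the fiber to extend.

\begin{lemma}\label{lem.nef}
Let $p:W\to S$ be a projective morphism of varieties with $S$ affine, and let $M_1,\dots,M_r$ be Cartier divisors such that $R=R(W;M_1,\dots,M_r)$ is a finitely generated $\cO(S)$-algebra. Let $s\in S$, and suppose that $M(m_0)$ is ample on the fiber $W_s$ for some $m_0\in\NN^r$. Then
\[
\mathcal{N}=\{m\in\RR_{\geq 0}^r : M(m)|_{W_s}\text{ is nef}\}
\]
is a rational polyhedral cone, and $M(m)|_{W_s}$ is semiample for every rational point $m\in\mathcal{N}$.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_l$ be homogeneous generators of $R$, with degrees $d_j\in\NN^r$. For $w\in W_s$, let $\sigma_w$ be the cone generated by the $d_j$ with $f_j(w)\neq 0$. Each graded piece of $R$ is spanned over $\cO(S)$ by monomials in the $f_j$. Hence a point $m\in\QQ_{\geq 0}^r$ lies in $\sigma_w$ if and only if some positive multiple of $M(m)$ has a section on $W$ that does not vanish at $w$.

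There are only finitely many distinct cones $\sigma_w$, so $\sigma=\bigcap_{w\in W_s}\sigma_w$ is a rational polyhedral cone. If $m\in\sigma$ is rational, then $M(m)|_{W_s}$ has empty stable base locus and is therefore semiample. Since $\mathcal{N}$ is closed, we get $\sigma\subseteq\mathcal{N}$.

Conversely, let $m\in\QQ^r_{\geq 0}$ be such that $M(m)$ is ample on $W_s$. Then $M(m)$ is relatively ample over a neighborhood of $s$ \cite[Th\'eor\`eme 4.7.1]{EGA}. As $S$ is affine, a multiple of $M(m)$ is generated along $W_s$ by its sections on $W$. Thus $m\in\sigma$. Every point of $\mathcal{N}$ is a limit of such points $m$, because adding a small positive multiple of $m_0$ makes it ample on $W_s$, and ampleness is an open condition. Therefore $\mathcal{N}=\sigma$.
\end{proof}

For the rest of this subsection, $Y$ is a normal projective variety of positive dimension and $L$ is an ample Cartier divisor on $Y$. For distinct smooth points $x,y\in Y$ we define
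\[
P(x,y)=\{(a,b)\in\RR^2_{\geq 0} : L-aE_x-bE_y\text{ is nef on }\Bl_{x,y}Y\}.
\]
This set is compact and convex. It has nonempty interior, because $kL-E_x-E_y$ is ample for $k\gg 0$. It meets the line $b=0$ in the segment $[0,\varepsilon(L,x)]\times\{0\}$.

\begin{definition}
The pair $(x,y)$ is \emph{good} for $L$ if $P(x,y)$ is a polygon with rational vertices and $L-aE_x-bE_y$ is semiample for every rational point $(a,b)\in P(x,y)$.
\end{definition}

\begin{proposition}\label{prop.criterion}
Let $U$ be an open subset of the smooth locus of $Y$ and let $x\in U$. Suppose that $(x,y)$ is good for $L$ for every $y\in U\smallsetminus\{x\}$. Then $\varepsilon(L,x)$ is computed by a curve, and every curve computing it is rational.
\end{proposition}

\begin{proof}
Put $\varepsilon=\varepsilon(L,x)$ and $N=L-\varepsilon E_x$. For any $y\in U\smallsetminus\{x\}$, the point $(\varepsilon,0)$ is a vertex of $P(x,y)$. So $\varepsilon$ is rational and $N$ is semiample on $\Bl_{x,y}Y$, hence also on $\Bl_xY$. Let
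\[
c:\Bl_xY\longrightarrow\PP^l
\]
be the morphism defined by a base point free multiple of $N$. It contracts exactly the curves on which $N$ has degree zero. By the maximality of $\varepsilon$, the divisor $N$ is not ample, so $c$ contracts at least one curve.

\smallskip
\emph{Step 1: the fibers of $c$ have dimension at most one.}
A curve $C\subseteq E_x$ has $N\cdot C=-\varepsilon E_x\cdot C>0$. A curve $C$ disjoint from $E_x$ has $N\cdot C=L\cdot C>0$. Thus every contracted curve meets $E_x$ and is not contained in it. In particular, the contracted curves are the strict transforms of the curves computing $\varepsilon$, which proves the first assertion.

Suppose that $F$ is an irreducible component of a fiber with $\dim F\geq 2$. Since $F$ contains a contracted curve, it meets $E_x$. As $E_x$ is a Cartier divisor, $\dim(F\cap E_x)\geq 1$. Then $E_x$ contains a contracted curve, a contradiction.

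\smallskip
Now fix a contracted curve $\Gamma$ and put $\mu=E_x\cdot\Gamma>0$. Let $\Gamma^\circ$ be the set of smooth points of $\Gamma$ that lie over $U\smallsetminus\{x\}$ and on no other component of the fiber of $c$ containing $\Gamma$. The image of $\Gamma$ in $Y$ passes through $x\in U$, and $\Gamma$ is a component of its fiber by Step 1. So $\Gamma^\circ$ is a dense open subset of $\Gamma$. For $y\in\Gamma^\circ$, the curve $\Gamma$ is the only contracted curve through $y$.

\smallskip
\emph{Step 2: for $y\in\Gamma^\circ$ there is a rational point $(a,b)\in P(x,y)$ with $b=\mu(\varepsilon-a)>0$.}
One edge of $P(x,y)$ at the vertex $(\varepsilon,0)$ lies on the line $b=0$. Choose a rational point $(a,b)$ in the relative interior of the other edge. Then $a>0$ and $b>0$. Put
\[
M=L-aE_x-bE_y=N+(\varepsilon-a)E_x-bE_y.
\]
Since $M$ is nef, its degree $\mu(\varepsilon-a)-b$ on the strict transform of $\Gamma$ is nonnegative. In particular $a<\varepsilon$.

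The divisor $M$ is semiample. It is not ample, because $(a,b)$ is a boundary point of $P(x,y)$ in the open quadrant. Hence $M\cdot C=0$ for some curve $C\subseteq\Bl_{x,y}Y$. The degree on $C$ is a nonnegative affine function on the chosen edge, and it vanishes at an interior point. So it vanishes on the whole edge, and $N\cdot C=0$.

Since $b>0$, the divisor $M$ has positive degree on every curve in $E_y$. Thus $C$ is the strict transform of a curve $C'\subseteq\Bl_xY$, and $C'$ is contracted by $c$. We obtain
\[
b\,\mult_yC'=(\varepsilon-a)\,E_x\cdot C'>0.
\]
It follows that $y\in C'$, and therefore $C'=\Gamma$. As $\Gamma$ is smooth at $y$, the displayed equation becomes $b=\mu(\varepsilon-a)$.

\smallskip
\emph{Step 3: $\Gamma$ is rational.}
Let $\nu:\widetilde\Gamma\to\Gamma$ be the normalization and put $Z=\nu^*E_x$. Let $y\in\Gamma^\circ$, and take $(a,b)$ and $M$ as in Step 2. The map $\nu$ lifts to $\Bl_{x,y}Y$, and the pullback of $E_y$ under this lift is the reduced point $y$. The pullbacks of $N$ and $M$ to $\widetilde\Gamma$ are semiample of degree zero, so they are $\QQ$-linearly trivial. Taking their difference, we get $(\varepsilon-a)Z\sim_\QQ by$, that is,
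\[
\mu y\sim_\QQ Z .
\]
The divisor $Z$ does not depend on $y$. Hence $y-y'$ is a torsion point of the Jacobian of $\widetilde\Gamma$ for all $y,y'\in\Gamma^\circ$. If $\widetilde\Gamma$ had positive genus, the Abel--Jacobi map would embed the uncountable set $\Gamma^\circ$ in the countable set of torsion points. So $\widetilde\Gamma\cong\PP^1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.rc}}\label{sec.rc}

We verify the hypothesis of Proposition~\ref{prop.criterion} for $X$ itself and for certain images of $X$.

\begin{lemma}\label{lem.good}
Suppose that $X$ satisfies (i) or (ii) of Theorem~\ref{thm.rc}. Let $Y$ be a normal projective variety of positive dimension, $L$ an ample Cartier divisor on $Y$, and $U$ an open subset of the smooth locus of $Y$. Let $\varphi:X^\circ\to U$ be a smooth surjective morphism from a dense open subset of $X$. Suppose that there are a divisor $D$ on $X$ and an isomorphism $\cO_X(D)|_{X^\circ}\cong\varphi^*\cO_U(L)$ under which
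\[
H^0(X,kD)=\varphi^*H^0(Y,kL)\qquad\text{for all }k\in\NN.
\]
Then every pair of distinct points $x,y\in U$ is good for $L$.
\end{lemma}

\begin{proof}
We identify $H^0(X,kD)$ with $H^0(Y,kL)$ and call this space $V_k$. Since $\varphi$ is smooth,
\begin{equation}\label{eq.mult}
\mult_{z}(\varphi^*f)=\mult_{\varphi(z)}(f)\qquad\text{for all }f\in V_k\text{ and }z\in X^\circ .
\end{equation}
Choose points $x',y'\in X^\circ$ over $x$ and $y$.

Assume (ii). By \eqref{eq.mult},
\[
R(\Bl_{x,y}Y;L,-E_x,-E_y)\cong R(\Bl_{x',y'}X;D,-E_{x'},-E_{y'}).
\]
The algebra on the right is finitely generated by Lemma~\ref{lem.fg}(a). We conclude by Lemma~\ref{lem.nef}, with $S$ a point.

Assume (i). Let $g:X[3]\to X^2$ record the first two points, and let $D_3$ be the pullback of $D$ from the third factor. By Lemma~\ref{lem.fg}(b), there is an affine neighborhood
\[
S\subseteq\{(z_1,z_2)\in X^\circ\times X^\circ : \varphi(z_1)\neq\varphi(z_2)\}
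\]
of $(x',y')$ such that $R'=R(g^{-1}(S);D_3,-D_{13},-D_{23})$ is finitely generated.

Let $W$ be the blowup of $S\times Y$ along the two disjoint sections given by $\varphi(z_1)$ and $\varphi(z_2)$, with exceptional divisors $E_1$ and $E_2$. These sections lie in $S\times U$, so the fiber of $W\to S$ over $(x',y')$ is $\Bl_{x,y}Y$. Put $R=R(W;L,-E_1,-E_2)$.

By property (3) of Section~\ref{sec.FM}, the pieces of $R'$ and $R$ of degree $(k,a,b)$ are both submodules of $\cO(S)\otimes V_k$. They are defined by vanishing to orders at least $a$ and $b$ along two sections. Such a condition says that a section of a vector bundle of relative jets on $S$ is zero. Since $S$ is reduced, it can be checked on fibers. Thus $f\in\cO(S)\otimes V_k$ lies in $R'_{(k,a,b)}$ if and only if, for every $(z_1,z_2)\in S$, the element $f(z_1,z_2)\in V_k$ has multiplicity at least $a$ at $z_1$ and at least $b$ at $z_2$. The same description holds for $R_{(k,a,b)}$, with $\varphi(z_i)$ in place of $z_i$.

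By \eqref{eq.mult} we get $R\cong R'$, so $R$ is finitely generated. Lemma~\ref{lem.nef}, applied to $W\to S$ at the point $(x',y')$, shows that $(x,y)$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.rc}]
Let $L$ be an ample divisor on $X$. Lemma~\ref{lem.good} applies with $X^\circ=U=Y=X$ and $D=L$. The statement on Seshadri constants then follows from Proposition~\ref{prop.criterion}.

Suppose that $X$ is not rationally connected, and let $\varphi:X^\circ\to U$ be as in Theorem~\ref{thm.mrc}. Fix a locally closed embedding $U\subseteq\PP^l$. Since $X$ is smooth, there is a divisor $D$ on $X$ with $\cO_X(D)|_{X^\circ}\cong\varphi^*\cO_U(1)$. After adding to $D$ an effective divisor supported outside $X^\circ$, we may assume that the pullbacks of the coordinates of $\PP^l$ extend to sections of $D$.

Under either hypothesis, $X$ is an MDS by Theorem~\ref{thm.images}. So the normal domain $R(X;D)$ is finitely generated. We replace $D$ by a multiple, and the embedding of $U$ by the corresponding Veronese embedding, so that $R(X;D)$ is generated in degree one. Let $Y=\operatorname{Proj}R(X;D)$, and let $L$ be a hyperplane section of $Y$. Then $Y$ is normal and projective.

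The linear system $|D|$ has no base points on $X^\circ$, so it defines a dominant morphism $X^\circ\to Y$. Since $\varphi_*\cO_{X^\circ}=\cO_U$, this morphism factors as $j\circ\varphi$ for some $j:U\to Y$. The map $j$ is injective, because the sections defining it include the coordinates of $\PP^l$. Hence $j$ is birational. After shrinking $U$ and $X^\circ$, we may regard $U$ as an open subset of the smooth locus of $Y$.

In particular $\dim Y\geq 1$. As $R(X;D)$ is normal and generated in degree one, we have $H^0(Y,kL)=H^0(X,kD)$ for all $k\in\NN$. By Lemma~\ref{lem.good} and Proposition~\ref{prop.criterion}, a rational curve on $Y$ passes through every point of $U$. So $U$ is uniruled, which contradicts Theorem~\ref{thm.mrc}.
\end{proof}

\begin{remark}
The proof uses only the description of $X[3]$ over the complement of the diagonal of $X^2$. It therefore applies without change to the weighted compactification $X_{\mathcal A}[3]$ of \cite{Routis}, for any weights with $a_1+a_3>1$ and $a_2+a_3>1$.
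\end{remark}

\subsection{Proof of Theorem~\ref{thm.main}}\label{sec.main}

It remains to bound $n$. The following statement involves no assumption on $X$, because its proof takes place near a single point of $X^n$.

\begin{proposition}\label{prop.local}
Let $X$ be a smooth projective variety of dimension $d\geq 1$ and let $n\geq 4$. If $X[n]$ is an MDS, then $\overline{M}_{0,n+1}$ is an MDS.
\end{proposition}

\begin{proof}
Let $\mathcal{I}$ be the set of subsets $I\subseteq\{1,\dots,n\}$ with $3\leq|I|\leq n-1$. For a ring $T$ and a collection $J=(J_I)_{I\in\mathcal{I}}$ of ideals of $T$, put
\[
A(T,J)=\bigoplus_{m\in\NN^{\mathcal{I}}}\Bigl(\,\bigcap_{I\in\mathcal{I}}J_I^{m_I}\Bigr)t^m\subseteq T[t_I : I\in\mathcal{I}].
\]
This construction commutes with flat base change.

\smallskip
\emph{Step 1: reduction to affine space.}
Fix $x\in X$, and let $(\cO,\mathfrak{n})$ be the local ring of $X^n$ at $(x,\dots,x)$. Let $\mathcal{J}$ be the collection of ideals of the diagonals in $\cO$. By \eqref{eq.push} and Lemma~\ref{lem.fg}(b), applied to $\pi:X[n]\to X^n$ and the divisors $-D_I$, the $\cO$-algebra $A(\cO,\mathcal{J})$ is finitely generated.

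Let $T=\CC[z_{i\alpha} : 1\leq i\leq n,\ 1\leq\alpha\leq d]$, with homogeneous maximal ideal $\fm$. Let $J_I\subseteq T$ be generated by the $z_{i\alpha}-z_{j\alpha}$ with $i,j\in I$, and put $A=A(T,J)$. A regular system of parameters of $X$ at $x$, used on each factor, identifies the completion of $\cO$ with the $\fm$-adic completion of $T$. It identifies the extensions of $\mathcal{J}_I$ and $J_I$. Therefore
\[
A/\fm A\cong A(\cO,\mathcal{J})/\mathfrak{n}A(\cO,\mathcal{J})
\]
is a finitely generated $\CC$-algebra. Choose generators that are homogeneous in the variables $z$ and in each $t_I$, and lift them to homogeneous elements of $A$. The coefficient of each $t^m$ in $A$ is a homogeneous ideal of $T$. By the graded Nakayama lemma, the lifts generate $A$ over $T$. So $A$ is finitely generated.

\smallskip
\emph{Step 2: reduction to the line.}
Let $T'=\CC[u_1,\dots,u_{n-1}]$ and set $u_n=0$. Let $J'_I\subseteq T'$ be generated by the $u_i-u_j$ with $i,j\in I$, and put $A'=A(T',J')$. Define homomorphisms $\rho:T\to T'$ and $\iota:T'\to T$ by
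\[
\rho(z_{i1})=u_i,\qquad \rho(z_{i\alpha})=0\ \text{ for }\alpha\geq 2,\qquad \iota(u_i)=z_{i1}-z_{n1}.
\]
Then $\rho\circ\iota$ is the identity, $\rho(J_I)\subseteq J'_I$ and $\iota(J'_I)\subseteq J_I$. Hence $\rho$ induces a surjection $A\to A'$, and $A'$ is finitely generated.

\smallskip
\emph{Step 3: the Cox ring of $\overline{M}_{0,n+1}$.}
By Kapranov's theorem \cite[Theorem 4.3.3]{Kapranov}, $\overline{M}_{0,n+1}$ is the iterated blowup of $\PP^{n-2}=\operatorname{Proj}T'$ along the linear spaces $V(J'_I)$, for $I\in\mathcal{I}$, in order of increasing dimension. Its Picard group is freely generated by the hyperplane class and the exceptional divisors. So its Cox ring is
\[
\bigoplus_{m\in\ZZ^{\mathcal{I}}}\Bigl(\,\bigcap_{I\in\mathcal{I}}(J'_I)^{\max(m_I,0)}\Bigr)t^m\subseteq T'[t_I^{\pm1} : I\in\mathcal{I}].
\]
This ring is generated by $A'$ and the elements $t_I^{-1}$, so it is finitely generated.
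\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Theorem~\ref{thm.images}, $X[n']$ is an MDS for all $1\leq n'\leq n$. In particular $X[3]$ is an MDS, so $X$ is rationally connected by Theorem~\ref{thm.rc}. If $n\geq 6$, then $X[6]$ is an MDS. Proposition~\ref{prop.local} then shows that $\overline{M}_{0,7}$ is an MDS, contrary to Theorem~\ref{thm.braun}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.cubic}}\label{sec.cubic}

Let $X\subseteq\PP^{d+1}$ be a smooth cubic with $d\geq 2$. We show that $X[3]$ is birationally fibered in abelian surfaces, and that their round effective cones can be seen in $\Eff(X[3])$.

Let $G$ be the variety of planes $\Lambda\subseteq\PP^{d+1}$ for which $C_\Lambda=X\cap\Lambda$ is a smooth cubic curve, and let $\mathcal{C}\to G$ be the family of these curves. Let $B\subseteq\Pic^3_{\mathcal{C}/G}$ be the complement of the section given by $\cO(1)$. Let $V\subseteq\mathcal{C}\times_G\mathcal{C}\times_G\mathcal{C}$ be the preimage of $B$ under the map
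\[
(\Lambda,x_1,x_2,x_3)\longmapsto\bigl(\Lambda,\cO_{C_\Lambda}(x_1+x_2+x_3)\bigr).
\]
The morphism $V\to B$ is smooth and projective. Its fiber over a point of $B$ above $\Lambda$ is isomorphic to $C_\Lambda\times C_\Lambda$ via $(x_1,x_2)$. Let $\Theta_{ij}\subseteq V$ be the Cartier divisor $\{x_i=x_j\}$, and let $V^\circ$ be the complement of the locus $\{x_1=x_2=x_3\}$ in $V$.

\begin{lemma}\label{lem.open}
The projection $V^\circ\to X^3$ lifts to an open immersion $V^\circ\to X[3]$.
\end{lemma}

\begin{proof}
Away from the small diagonal, $X[3]$ is the blowup of $X^3$ along the three disjoint diagonals $\Delta_{ij}$. Their scheme-theoretic preimages in $V^\circ$ are the Cartier divisors $\Theta_{ij}$, so the projection lifts.

The image of $(\Lambda,x_1,x_2,x_3)$ in $X[3]$ records the points $x_i$, and also the tangent direction of $C_\Lambda$ where two of them coincide. So it determines the subscheme $x_1+x_2+x_3$ of $C_\Lambda$, as a subscheme of $X$. This subscheme is not contained in a line, since it is not a line section of $C_\Lambda$. Hence it spans $\Lambda$, and the lift is injective. Both varieties are smooth, and $\dim V^\circ=3(d-1)+3=\dim X[3]$. By Zariski's main theorem the lift is an open immersion.
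\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.cubic}]
By Theorem~\ref{thm.images} it suffices to treat $n=3$. Since $X$ is Fano, $X[3]$ is rationally connected. So $\Pic(X[3])$ is finitely generated, and $\Pic(X[3])_\RR=N^1(X[3])_\RR$.

Let $F$ be a very general fiber of $V\to B$ and put $F^\circ=F\cap V^\circ$. There are countably many effective classes in $\Pic(X[3])$, so we may assume that each has an effective representative that does not contain $F^\circ$. The complement of $F^\circ$ in the abelian surface $F$ consists of nine points, so $\Pic(F^\circ)=\Pic(F)$. Restriction to $F^\circ$ therefore defines a linear map
\[
r:N^1(X[3])_\RR\longrightarrow N^1(F)_\RR .
\]
It sends effective classes to effective classes. Effective divisors on an abelian surface are nef, so $r(\Eff(X[3]))$ is contained in the nef cone of $F$.

The restrictions $\theta_{ij}=\Theta_{ij}|_F$ are three elliptic curves, any two of which meet transversally in nine points. Thus
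\[
(c_1\theta_{12}+c_2\theta_{13}+c_3\theta_{23})^2=18(c_1c_2+c_1c_3+c_2c_3).
\]
This form has signature $(1,2)$, so the $\theta_{ij}$ span a subspace $H\subseteq N^1(F)_\RR$ of dimension three. On an abelian surface, the ample cone is one component of the set of classes of positive square. So the nef classes in $H$ form a circular cone $K$, whose interior consists of ample classes.

Let $\Theta$ be an integral combination of the $\Theta_{ij}$ whose restriction $\theta$ to $F$ is ample. Then $\Theta$ is relatively ample over an affine neighborhood $B_0\subseteq B$ of the image of $F$. For some $k>0$, the divisor $k\Theta$ has a section over $B_0$ that does not vanish identically on $F$. By Lemma~\ref{lem.open}, its zero divisor restricts to an effective divisor on an open subset of $X[3]$ containing $F^\circ$. The closure of this divisor in $X[3]$ is effective, and $r$ maps its class to $k\theta$. Hence $r(\Eff(X[3]))$ contains the interior of $K$.

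If $\Eff(X[3])$ were polyhedral, then $r(\Eff(X[3]))\cap H$ would be a polyhedral cone, and in particular closed. It lies between the interior of $K$ and $K$, so it would equal the circular cone $K$. This is a contradiction.
\end{proof}

\begin{thebibliography}{GGGR23}

\bibitem[Bra26]{Braun}
L.~Braun, \emph{The moduli space of stable rational curves with seven marked points is not a Mori Dream Space}, arXiv:2611.41144.

\bibitem[Cam92]{Campana}
F.~Campana, \emph{Connexit\'e rationnelle des vari\'et\'es de Fano}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), 539--545.

\bibitem[CLTU23]{CLTU}
A.-M.~Castravet, A.~Laface, J.~Tevelev and L.~Ugaglia, \emph{Blown-up toric surfaces with non-polyhedral effective cone}, J. Reine Angew. Math. \textbf{800} (2023), 1--44.

\bibitem[CT15]{CT}
A.-M.~Castravet and J.~Tevelev, \emph{$\overline{M}_{0,n}$ is not a Mori dream space}, Duke Math. J. \textbf{164} (2015), 1641--1667.

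\bibitem[Fon20]{Fontanari}
C.~Fontanari, \emph{When is $\overline{M}_{0,n}(\PP^1,1)$ a Mori dream space?}, arXiv:2001.05554.

\bibitem[FM94]{FM}
W.~Fulton and R.~MacPherson, \emph{A compactification of configuration spaces}, Ann. of Math. (2) \textbf{139} (1994), 183--225.

\bibitem[GGGR23]{GGGR}
P.~Gallardo, J.~Gonz\'alez Anaya, J.~L.~Gonz\'alez and E.~Routis, \emph{Higher-dimensional Losev--Manin spaces and their geometry}, arXiv:2308.07911.

\bibitem[GGR22]{GGR}
P.~Gallardo, J.~L.~Gonz\'alez and E.~Routis, \emph{The Fulton--MacPherson compactification is not a Mori dream space}, Math. Z. \textbf{302} (2022).

\bibitem[GK16]{GK}
J.~L.~Gonz\'alez and K.~Karu, \emph{Some non-finitely generated Cox rings}, Compos. Math. \textbf{152} (2016), 984--996.

\bibitem[GHS03]{GHS}
T.~Graber, J.~Harris and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

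\bibitem[Gro61]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem[HKL18]{HKL}
J.~Hausen, S.~Keicher and A.~Laface, \emph{On blowing up the weighted projective plane}, Math. Z. \textbf{290} (2018), 1339--1358.

\bibitem[HK00]{HK}
Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.

\bibitem[KKL12]{KKL}
A.-S.~Kaloghiros, A.~K\"uronya and V.~Lazi\'c, \emph{Finite generation and geography of models}, arXiv:1202.1164.

\bibitem[Kap93]{Kapranov}
M.~M.~Kapranov, \emph{Chow quotients of Grassmannians I}, I.~M.~Gelfand Seminar, Adv. Soviet Math. \textbf{16}, Part 2, Amer. Math. Soc., 1993, 29--110.

\bibitem[Kol96]{Kollar}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KMM92]{KMM}
J.~Koll\'ar, Y.~Miyaoka and S.~Mori, \emph{Rationally connected varieties}, J. Algebraic Geom. \textbf{1} (1992), 429--448.

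\bibitem[Laz04]{Lazarsfeld}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Li09]{Li}
L.~Li, \emph{Wonderful compactification of an arrangement of subvarieties}, Michigan Math. J. \textbf{58} (2009), 535--563.

\bibitem[Mul25]{Mullane}
S.~Mullane, \emph{Isoresidual fibrations and the birational geometry of moduli of pointed stable curves}, arXiv:2510.25044.

\bibitem[Oka16]{Okawa}
S.~Okawa, \emph{On images of Mori dream spaces}, Math. Ann. \textbf{364} (2016), 1315--1342.

\bibitem[Rou14]{Routis}
E.~Routis, \emph{Weighted compactifications of configuration spaces and relative stable degenerations}, arXiv:1411.2955.

\bibitem[Zar62]{Zariski}
O.~Zariski, \emph{The theorem of Riemann--Roch for high multiples of an effective divisor on an algebraic surface}, Ann. of Math. (2) \textbf{76} (1962), 560--615.

\end{thebibliography}

\end{document}
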